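\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H_F}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dive}{div}

\title{Optimal bounds for the level sets of the anisotropic\\ $p$-torsion function of a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $u_\Omega$ be the $p$-torsion function of a bounded convex domain $\Omega\subset\R^N$ with respect to an arbitrary norm, $1<p<+\infty$, and let $M(\Omega)$ be its maximum. For every $0<t<1$ we determine the infimum and the supremum of $|\{u_\Omega>tM(\Omega)\}|/|\Omega|$. Flat cones give the infimum at all levels simultaneously, and the ratio between this volume fraction and its infimum is monotone in $t$. Integration gives the optimal bounds for all the $L^r$ means of $u_\Omega/M(\Omega)$. In particular, the infimum of $\frac{T_p(\Omega)}{|\Omega|M(\Omega)}$ is $\frac{q\,N!}{(q+1)\cdots(q+N)}$, where $q=\frac p{p-1}$.

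\medskip
\noindent\textsc{Keywords:} torsion function, anisotropic $p$-Laplacian, level sets, Pohozaev identity

\medskip
\noindent\textsc{MSC 2020:} 49Q10, 35J92, 52A40
\end{abstract}

\section{Introduction}

Fix $N\ge2$, $1<p<+\infty$, $q=\frac p{p-1}$, and a norm $F$ on $\R^N$. The torsion function $u_\Omega$ of a bounded domain $\Omega$ is the minimizer in $W^{1,p}_0(\Omega)$ of
\[
J(\varphi)=\int_\Omega\Big(\frac1pF^p(\nabla\varphi)-\varphi\Big)dx .
\]
For smooth $F$, it is the solution of
\begin{equation}\label{pde}
-\dive\big(F^{p-1}(\nabla u)F_\xi(\nabla u)\big)=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Let $T_p(\Omega)=\int_\Omega u_\Omega\,dx$ and $M(\Omega)=\max u_\Omega$, let $R_F(\Omega)$ be the anisotropic inradius, and set
\[
\Phi(\Omega)=\frac{T_p(\Omega)}{|\Omega|M(\Omega)},\qquad
\Psi(\Omega)=\frac{T_p(\Omega)}{|\Omega|R_F(\Omega)^q}.
\]
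For convex $\Omega$ and smooth, strongly convex $F$, Della Pietra, Gavitone and Guarino Lo Bianco \cite[Theorem 1.1]{dgg} proved that
\begin{equation}\label{old}
\frac{q}{N^{q-1}(N+q)}\le\Phi(\Omega)\le\frac q{q+1},\qquad
\frac1{N^{q-1}(N+q)}\le\Psi(\Omega)\le\frac1{q+1}.
\end{equation}
They showed that the last three constants are optimal, and left open the best lower bound for $\Phi$.

We obtain this bound by solving a finer problem. The functional $\Phi(\Omega)$ is the integral of
\[
\mu_\Omega(t)=\frac{|\{u_\Omega>tM(\Omega)\}|}{|\Omega|},\qquad 0\le t\le1,
\]
and we find the best bounds for $\mu_\Omega(t)$ at each level $t$. The lower one is
\begin{equation}\label{m}
m(t)=N(N-1)\int_{t^{1/q}}^1(h^q-t)^{1/q}(1-h)^{N-2}\,dh .
\end{equation}
For $r>0$ we also put
\[
\Phi_r(\Omega)=\frac{\int_\Omega u_\Omega^r\,dx}{|\Omega|M(\Omega)^r},\qquad
\Psi_r(\Omega)=\frac{\int_\Omega u_\Omega^r\,dx}{|\Omega|R_F(\Omega)^{qr}},\qquad
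\gamma_j(r)=j\int_0^1(1-s^q)^rs^{j-1}ds,
\]
so that $\Phi_1=\Phi$, $\Psi_1=\Psi$ and $\gamma_j(1)=\frac q{q+j}$.

\begin{thm}\label{main}
Let $F$ be any norm and let $\Omega\subset\R^N$ be a bounded convex domain.
\begin{enumerate}
\item[i)] On $[0,1)$, the ratio $\mu_\Omega(t)/m(t)$ is nondecreasing and the ratio $\mu_\Omega(t)/(1-t)^{1/q}$ is nonincreasing. Moreover,
\begin{equation}\label{levels}
m(t)\le\mu_\Omega(t)<(1-t)^{1/q}\qquad\text{for all }0<t<1 .
\end{equation}
The left-hand side is approached, uniformly in $t$, by flattening cones, and the right-hand side by flattening boxes.

\item[ii)] For every $r>0$,
\[
\gamma_1(r)\prod_{j=2}^N\frac j{j+qr}<\Phi_r(\Omega)<\gamma_1(r),
\]
and both constants are optimal. In particular, the optimal bounds for $\Phi$ are
\begin{equation}\label{phi}
\frac{q\,N!}{(q+1)(q+2)\cdots(q+N)}<\Phi(\Omega)<\frac q{q+1}.
\end{equation}

\item[iii)] For every $r\ge1$,
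\[
\frac{\gamma_N(r)}{(qN^{q-1})^r}\le\Psi_r(\Omega)<\frac{\gamma_1(r)}{q^r}.
\]
Wulff shapes attain the lower bound, and flattening boxes approach the upper one.
\end{enumerate}
\end{thm}

Most of the earlier work on $\Phi$ concerns the Laplacian, that is, $p=2$ and the Euclidean norm. In that case Henrot, Lucardesi and Philippin \cite{hlp} proved $(N+1)^{-2}\le\Phi\le\frac23$ and conjectured that the infimum in the plane is $\frac13$. Deng \cite{deng} proved the conjecture. The optimal bound $\Phi>\frac4{(N+1)(N+2)}$ in all dimensions was then obtained by Zhang and Zhou \cite{zz} and, independently and with remainder terms, by Amato, Della Pietra, Gavitone and Sannipoli \cite{adgs}. This is the Euclidean case of \eqref{phi} with $q=2$. An extension of the method of \cite{zz} to the Euclidean $p$-Laplacian is announced in \cite[Remark 1.2]{zz}, so we claim no priority for \eqref{phi} when $F$ is Euclidean.

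These results bound the integral of $\mu_\Omega$. Our main contribution is the comparison of $\mu_\Omega$ with $m$ at every level, together with the monotonicity of their ratio, in the manner of the Bishop--Gromov theorem. To our knowledge both are new even for the Laplacian in the plane. The upper bounds and statement \textit{iii)} are easier, and follow from the estimates of \cite{dgg} applied to the superlevel sets.

The key tool is a weighted inequality of Pohozaev type on a single level surface. We call $F$ \emph{regular} if it is $C^\infty$ and $[F^p]_{\xi\xi}$ is positive definite in $\R^N\setminus\{0\}$.

\begin{thm}\label{poh}
Let $F$ be regular, and let $\Omega$ be a bounded convex domain, translated and dilated so that $u=u_\Omega$ satisfies
\begin{equation}\label{norm}
u(0)=M(\Omega)=1/q .
\end{equation}
Put $\PP=F^p(\nabla u)+qu$. Let $0<t<1$, and let $\nu$ be the outer unit normal of $\Gamma_t=\{qu=t\}$. If $\chi\in C^2([t,1])$ is convex and nonincreasing, and
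\begin{equation}\label{A}
A(\tau)=\frac1q\int_t^\tau\chi(s)(s-t)^{-1/p}\,ds,
\end{equation}
then
\begin{equation}\label{pohineq}
\int_{\Gamma_t}\chi(\PP)\,x\cdot\nu\,dS\le
\int_{\Gamma_t}\Big[(N-1)A(\PP)+\chi(\PP)F^{p-1}(\nabla u)\Big]F(\nu)\,dS .
\end{equation}
\end{thm}

We combine \eqref{pohineq} with a pointwise lower bound for $x\cdot\nu$. For the Laplacian that bound is due to \cite[(2.7)]{zz} and \cite[Lemma 2.2]{adgs}, and those papers also exploit the sign of the mean curvature of the level sets in divergence identities. We then choose $\chi$, depending on $t$, by solving an ordinary differential equation. It has to be shown that this particular weight is convex and nonincreasing.

Section \ref{prel} collects the facts we need about norms and torsion functions. Theorem \ref{poh} is proved in Section \ref{est}. Section \ref{proof} contains the construction of the weight, the proof of Theorem \ref{main} and the extremal sequences.

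\section{Notation and preliminaries}\label{prel}

We write
\[
\alpha=1/q,\qquad\beta=1/p,\qquad\text{so that }\alpha+\beta=1 .
\]
The polar norm is $F^o(x)=\sup_{\xi\ne0}x\cdot\xi/F(\xi)$. The Wulff shapes are the translates of the sets $\W_\rho=\{F^o<\rho\}$, and $\W=\W_1$ has support function $F$. The inradius $R_F(\Omega)$ is the largest radius of a Wulff shape contained in $\Omega$. A regular norm satisfies
\[
F_\xi(\xi)\cdot\xi=F(\xi),\qquad F^o(F_\xi(\xi))=1\qquad(\xi\ne0).
\]
For every norm $F$ there are regular norms $F_j$ with $F_j/F\to1$ uniformly on $\R^N\setminus\{0\}$: smooth $F$ as in \cite[Section 3.4]{sch} and add a small multiple of the Euclidean norm.

\subsection{The anisotropic $p$-torsion function}

The minimizer of $J$ is unique even when $F^p$ is not strictly convex. Indeed, if $u$ is a minimizer, then $u\ge0$, and differentiating $J(\lambda u)$ at $\lambda=1$ gives
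\begin{equation}\label{minJ}
\int_\Omega u\,dx=-q\min J .
\end{equation}
If $u_1,u_2$ are minimizers, the identity $J(\max\{u_1,u_2\})+J(\min\{u_1,u_2\})=J(u_1)+J(u_2)$ shows that their maximum and minimum are minimizers too. By \eqref{minJ} these have the same integral, so $u_1=u_2$. The same identity gives the comparison principle: $u_\Omega\le u_{\Omega'}$ if $\Omega\subset\Omega'$. Torsion functions are always extended by zero.

We use the following known facts, valid for regular $F$ and bounded convex $\Omega$.
\begin{itemize}
\item The function $u_\Omega$ is positive in $\Omega$, belongs to $C^1(\Omega)\cap C(\overline\Omega)$, and is smooth where $\nabla u_\Omega\neq0$. For the interior regularity see \cite{tol} and \cite[Section 2.2]{dgg}. At the boundary, one-dimensional solutions in slabs containing $\Omega$ serve as barriers.
\item The function $u_\Omega^{1/q}$ is concave in $\Omega$. This is the case of a constant right-hand side in the theorem of Mosconi, Riey and Squassina \cite[Theorem 1.1]{mrs}. For the Euclidean $p$-Laplacian it is due to Sakaguchi \cite{sak}.
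\item The torsion function of $\W$ is $u_\W=(1-F^o(x)^q)/(qN^{q-1})$, see \cite[Section 2.2]{dgg}.
\end{itemize}

\subsection{Level sets and anisotropic mean curvature}\label{level}

In this subsection and in Section \ref{est}, $F$ is regular, $\Omega$ is bounded and convex, and $u=u_\Omega$ satisfies \eqref{norm}. The normalization is harmless, since $u_{\lambda\Omega}(x)=\lambda^qu_\Omega(x/\lambda)$.

The function $v=(qu)^\alpha$ is concave and has its maximum at the origin. Hence $x\cdot\nabla u\le0$ in $\Omega$, and $\nabla u\ne0$ in $\{0<qu<1\}$. For $0<t<1$ the set $\Omega_t=\{qu>t\}$ is therefore convex, with smooth boundary $\Gamma_t$. In $\{0<qu<1\}$ we define
\[
g=F(\nabla u),\qquad z=g^{p-1},\qquad n=-F_\xi(\nabla u),\qquad \HH=\dive n .
\]
Thus $g=z^{q-1}$ and $\PP=z^q+qu$. The field $n$ is the anisotropic outer normal of the level sets, and $\HH$ is their anisotropic mean curvature. Since $n=-F_\xi(\nabla v)$, with $F$ convex and $v$ concave,
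\[
\HH=-\operatorname{tr}\big(F_{\xi\xi}(\nabla v)\nabla^2v\big)\ge0 .
\]
Equation \eqref{pde} reads $\dive(zn)=1$. With $\partial_n=n\cdot\nabla$, we get
\begin{equation}\label{dn}
\partial_nu=-g,\qquad \partial_nz=1-\HH z,\qquad \partial_n\PP=-q\HH z^q .
\end{equation}
From $\nabla g=-\nabla^2u\,n$ we also get
\begin{equation}\label{dnx}
\partial_n(x\cdot\nabla u)=-g-x\cdot\nabla g .
\end{equation}

On $\Gamma_t$ we use the measure $d\sigma=F(\nu)\,dS$. There we have
\[
\nu=-\frac{\nabla u}{|\nabla u|},\qquad n\cdot\nu=F(\nu)=\frac g{|\nabla u|},\qquad z=(\PP-t)^\alpha,\qquad g=(\PP-t)^\beta .
\]
Consequently
\begin{equation}\label{vol}
|\Omega_t|=\int_{\Gamma_t}(\PP-t)^\alpha\,d\sigma,\qquad
-q\frac d{dt}|\Omega_t|=\int_{\Gamma_t}(\PP-t)^{-\beta}\,d\sigma .
\end{equation}
The first formula follows by testing \eqref{pde} with $\min\{(qu-t)_+/\varepsilon,1\}$ and letting $\varepsilon\to0$. The second is the coarea formula.

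\section{An estimate on the level surfaces of the torsion function}\label{est}

We start with two pointwise bounds. The first is the $\PP$-function estimate of \cite[Theorem 3.2]{dgg}. The second extends to \eqref{pde}, with the same proof, the inequality of \cite{zz,adgs} mentioned in the Introduction.

\begin{lem}\label{point}
We have $\PP\le1$ in $\Omega$, and $(1-qu)^\alpha$ is $1$-Lipschitz in $\R^N$ with respect to $F^o$. In particular $\W\subset\Omega$. Moreover,
\begin{equation}\label{supp}
qu-x\cdot\nabla u\ge\PP^\beta\qquad\text{in }\{0<qu<1\}.
\end{equation}
\end{lem}

\begin{proof}
Where $qu=1$ we have $\PP=1$. From any other point of $\Omega$, follow the flow of $-n/g$. By \eqref{dn}, $u$ increases with unit speed and $\PP$ does not decrease. The trajectory approaches $\{qu=1\}$, so $\PP\le1$ by continuity of $\PP$.

It follows that $F(\nabla(1+\varepsilon-qu)^\alpha)\le1$ in $\Omega$ for every $\varepsilon>0$, which gives the Lipschitz bound. In particular $qu(\eta)\ge1-F^o(\eta)^q$ for all $\eta$, and $\W\subset\Omega$.

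Fix $x$ with $0<qu(x)<1$, and let $\eta=\PP^{-\alpha}zn$, where all quantities are evaluated at $x$. Then $F^o(\eta)^q=z^q/\PP<1$, so $\eta\in\Omega$ and $v(\eta)\ge\PP^{-\alpha}v(x)$. Multiplying the concavity inequality $v(\eta)\le v(x)+\nabla v(x)\cdot(\eta-x)$ by $v(x)^{q-1}$, we obtain
\[
qu-x\cdot\nabla u\ge v^{q-1}v(\eta)-\eta\cdot\nabla u\ge\PP^{-\alpha}(qu+z^q)=\PP^\beta.\qedhere
\]
\end{proof}

Without the normalization \eqref{norm}, the lemma gives the bounds of \cite{dgg}
\begin{equation}\label{grad}
F^p(\nabla u_\Omega)\le qM(\Omega)\le R_F(\Omega)^q .
\end{equation}

The vector field in the next proof is modelled on the Pohozaev field, in the general form of \cite{ps}. Where $\PP<c$ we keep the Lagrangian $\frac1pg^p+\frac1q(c-qu)$. Where $\PP\ge c$ we replace it by the lower bound $g(c-qu)^\alpha$ given by Young's inequality, as in the Modica--Mortola argument.

\begin{proof}[Proof of Theorem \ref{poh}]
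By Lemma \ref{point}, $t<\PP\le1$ on $\Gamma_t$. Both sides of \eqref{pohineq} are linear in $\chi$, and
\[
\chi(\tau)=\chi(1)-\chi'(1)(1-\tau)+\int_t^1\chi''(c)(c-\tau)_+\,dc ,
\]
with $-\chi'(1)\ge0$ and $\chi''\ge0$. For $\chi\equiv1$ both sides equal $N|\Omega_t|$, by \eqref{vol}. It is therefore enough to treat $\chi(\tau)=(c-\tau)_+/q$ with $t<c<1$, since the case $c=1$ follows by continuity.

In $\{t\le qu<c\}$ define
\[
e=\frac{(c-\PP)_+}q,\qquad y=\min\{z,(c-qu)^\alpha\},\qquad B=Nye+\frac{N-1}{q+1}y^{q+1},
\]
and
\[
X=(gy+e)\,x+(x\cdot\nabla u)\,y\,n .
\]
These functions are Lipschitz in $\{t\le qu\le c'\}$ for every $c'\in(t,c)$. By \eqref{dnx}, almost everywhere,
\begin{equation}\label{divX}
\dive X=(N-1)gy+Ne+x\cdot\big[g\nabla y+\nabla e+\dive(yn)\nabla u\big].
\end{equation}
We claim that $\dive(X-Bn)\le0$ almost everywhere.

On $\{\PP<c\}$ we have $y=z$, $\dive(yn)=1$ and $\nabla e=-g\nabla z-\nabla u$. The bracket in \eqref{divX} thus vanishes. By \eqref{dn},
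\begin{align*}
\dive(Bn)&=Ne+\frac{N-1}{q+1}z^q+z\Big[N\HH z^q+\frac{(N-1)q}{q+1}z^{q-1}(1-\HH z)\Big]\\
&=Ne+(N-1)gy+\frac{N+q}{q+1}\HH z^{q+1}.
\end{align*}
Hence $\dive(X-Bn)=-\frac{N+q}{q+1}\HH z^{q+1}\le0$.

On $\{\PP\ge c\}$ we have $e=0$ and $y=(c-qu)^\alpha$. Almost everywhere on this set,
\[
\nabla e=0,\qquad\nabla y=-y^{1-q}\nabla u,\qquad\partial_ny=gy^{1-q}.
\]
The bracket in \eqref{divX} is then $\HH y\nabla u$, while $\dive(Bn)=(N-1)gy+\frac{N-1}{q+1}\HH y^{q+1}$. Hence
\[
\dive(X-Bn)=\HH\,y\,\Big(x\cdot\nabla u-\frac{N-1}{q+1}y^q\Big)\le0,
\]
and the claim is proved.

Integrate over $\{t<qu<c'\}$ and let $c'\uparrow c$. On $\Gamma_{c'}$ we have $y^q\le c-c'$ and $qe\le c-c'$, so the flux through $\Gamma_{c'}$ tends to zero. On $\Gamma_t$ we have $(x\cdot\nabla u)(n\cdot\nu)=-g\,x\cdot\nu$, so $X\cdot\nu=e\,x\cdot\nu$. We conclude that
\begin{equation}\label{flux}
\int_{\Gamma_t}e\,x\cdot\nu\,dS\le\int_{\Gamma_t}B\,d\sigma .
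\end{equation}
On $\Gamma_t$ we also have $e=\chi(\PP)$, $ye=ze$ and $c-t=y^q+qe$. The substitution $s=t+\zeta^q$ in \eqref{A} gives
\[
A(\PP)=\frac1q\int_0^y(c-t-\zeta^q)\,d\zeta=ye+\frac{y^{q+1}}{q+1}.
\]
Thus $B=(N-1)A(\PP)+z\chi(\PP)$, and \eqref{flux} is \eqref{pohineq}.
\end{proof}

Eliminating $x\cdot\nu$ leaves a constraint on the distribution of $\PP$ over $\Gamma_t$.

\begin{cor}\label{cor}
If, in addition to the hypotheses of Theorem \ref{poh}, $\chi\ge0$, then
\[
\int_{\Gamma_t}\Big[(N-1)A(\PP)-q(\PP^\beta-\PP)A'(\PP)\Big]d\sigma\ge0 .
\]
\end{cor}

\begin{proof}
On $\Gamma_t$, inequality \eqref{supp} and the identity $gz=\PP-t$ give
\[
\frac{x\cdot\nu}{F(\nu)}-z=\frac{-x\cdot\nabla u-(\PP-t)}g\ge\frac{\PP^\beta-\PP}g .
\]
Insert this in \eqref{pohineq} and use $\chi(\PP)/g=qA'(\PP)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first construct the weight. Fix $0<t<1$. The function $m$ in \eqref{m} is continuous on $[0,1]$, with $m(0)=1$, and
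\[
-q\,m'(t)=N(N-1)\int_{t^\alpha}^1(h^q-t)^{-\beta}(1-h)^{N-2}dh .
\]
Set
\[
\kappa=-q\,\frac{m'(t)}{m(t)}>0,\qquad k(\tau)=\kappa(\tau-t)^\alpha-(\tau-t)^{-\beta}\quad(\tau>t).
\]
Then $k'>0$, and the choice of $\kappa$ means that
\begin{equation}\label{zero}
\int_{t^\alpha}^1k(h^q)(1-h)^{N-2}dh=0 .
\end{equation}

\begin{lem}\label{weight}
There is a nonnegative, nonincreasing and convex function $\chi\in C^\infty([t,1])$ such that the function $A$ in \eqref{A} satisfies
\begin{equation}\label{ode}
(N-1)A(\tau)-q(\tau^\beta-\tau)A'(\tau)=k(\tau),\qquad t<\tau\le1 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: construction.} In the variable $h=\tau^\alpha$, equation \eqref{ode} reads $(N-1)A-(1-h)\frac{dA}{dh}=k$. It is solved by
\[
A(h^q)=\frac1{(1-h)^{N-1}}\int_h^1k(s^q)(1-s)^{N-2}ds
=\int_0^1k\big((h+(1-h)\theta)^q\big)(1-\theta)^{N-2}d\theta .
\]
The last expression shows that $A$ is smooth on $(t,1]$, with $A'>0$. By \eqref{zero} we also have, for $t<\tau<1$,
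\[
A(\tau)=\frac{\alpha}{(1-\tau^\alpha)^{N-1}}\int_t^\tau(s-t)^{-\beta}\big(1-\kappa(s-t)\big)(1-s^\alpha)^{N-2}s^{-\beta}ds .
\]
Substituting $s=t+(\tau-t)\theta$, we see that $A(\tau)=(\tau-t)^\alpha a(\tau)$ with $a$ smooth on $[t,1)$. Therefore
\[
\chi(\tau):=q(\tau-t)^\beta A'(\tau)=a(\tau)+q(\tau-t)a'(\tau)
\]
is smooth and nonnegative on $[t,1]$, and \eqref{A} holds.

\emph{Step 2: the equation for $\chi$.} Write \eqref{ode} as $(N-1)A-(\tau^\beta-\tau)(\tau-t)^{-\beta}\chi=k$, differentiate, and multiply by $(\tau-t)^{1+\beta}$. The result is
\begin{equation}\label{Lchi}
\LL\chi=\beta+\alpha\kappa(\tau-t),\qquad\text{where }\LL f=Uf-Yf',
\end{equation}
and
\[
U(\tau)=\beta t(\tau^{-\alpha}-1)+N\alpha(\tau-t),\qquad Y(\tau)=(\tau-t)(\tau^\beta-\tau).
\]
All we need from \eqref{Lchi} is that $\LL\chi$ is affine. Note that $U(t)>0$, $U''>0$, $U'''<0$, $Y(t)=0$, and $Y>0$ in $(t,1)$.

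The function $I(\tau)=(\tau-t)^{-\beta}\tau^\beta(1-\tau^\alpha)^N$ satisfies $I'/I=-U/Y$. Hence, for $f$ smooth on $[t,1]$,
\begin{equation}\label{If}
(If)'=-\frac IY\,\LL f\ \text{ in }(t,1),\qquad \LL f(t)=U(t)f(t).
\end{equation}
The product $If$ vanishes at $1$. If $f(t)=0$, it also extends continuously by zero at $t$, because $\beta<1$.

\emph{Step 3: $\chi$ is nonincreasing.} Suppose that $\chi(\tau_1)<\chi(\tau_2)$ for some $t\le\tau_1<\tau_2<1$. If $\chi(t)<\chi(\tau_1)$, replace $\tau_1$ by $t$. Then $f=\chi-\chi(\tau_1)$ satisfies
\[
f(t)\ge0,\qquad f(\tau_1)=0<f(\tau_2).
\]
Apply the mean value theorem to $If$ on $[\tau_1,\tau_2]$ and on $[\tau_2,1]$. By \eqref{If}, there are $t<s_1<s_2<1$ with
\[
\LL f(t)\ge0,\qquad\LL f(s_1)<0,\qquad\LL f(s_2)>0 .
\]
This is impossible, since $\LL f=\LL\chi-\chi(\tau_1)U$ is concave.

\emph{Step 4: $\chi$ is convex.} Otherwise there are $t\le\tau_1<\tau_2<\tau_3<1$ such that $\chi(\tau_2)>\ell(\tau_2)$, where $\ell$ is the affine function equal to $\chi$ at $\tau_1$ and $\tau_3$. If $\chi(t)<\ell(t)$, replace $\tau_1$ by $t$, which only lowers $\ell(\tau_2)$. Then $f=\chi-\ell$ satisfies
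\[
f(t)\ge0,\qquad f(\tau_1)=f(\tau_3)=0<f(\tau_2).
\]
Apply the mean value theorem to $If$ on $[\tau_1,\tau_2]$, $[\tau_2,\tau_3]$ and $[\tau_3,1]$. We find $t<s_1<s_2<s_3<1$ with
\[
\LL f(t)\ge0,\qquad\LL f(s_1)<0,\qquad\LL f(s_2)>0,\qquad\LL f(s_3)=0 .
\]
So $(\LL f)'$ takes a negative, a positive and a negative value, in this order, and cannot be convex.

On the other hand, $\ell(\tau)=c_0-c_1\tau$ with $c_0,c_1\ge0$, because $\chi$ is nonnegative and nonincreasing. We have $\LL\ell=c_0U+c_1(Y-\tau U)$, and $Y-\tau U$ differs by a quadratic polynomial from
\[
\tau^{1+\beta}-(1+\beta)\,t\,\tau^\beta .
\]
This function has negative third derivative, since $0<\beta<1$. Hence $(\LL f)'''=-(\LL\ell)'''\ge0$, a contradiction.
\end{proof}

We can now prove the estimates for the level sets.

\begin{thm}\label{mono}
Let $F$ be any norm and $\Omega$ a bounded convex domain. On $[0,1)$, $\mu_\Omega(t)/m(t)$ is nondecreasing and $\mu_\Omega(t)/(1-t)^\alpha$ is nonincreasing. Moreover, with $\rho=(1-t)^\alpha$ and $\delta=(qM(\Omega))^{N/q}|\W|/|\Omega|$,
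\begin{equation}\label{strict}
\delta\rho^N\le\mu_\Omega(t)\le\rho\,\big(1-\delta(1-\rho)^N\big),\qquad0<t<1 .
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $F$ is regular and that \eqref{norm} holds, so that $\mu_\Omega(t)=|\Omega_t|/|\Omega|$. Fix $0<t<1$ and apply Corollary \ref{cor} with the weight of Lemma \ref{weight}. By \eqref{vol},
\[
0\le\int_{\Gamma_t}k(\PP)\,d\sigma=\kappa|\Omega_t|+q\frac d{dt}|\Omega_t|
=q\,m(t)\frac d{dt}\frac{|\Omega_t|}{m(t)} .
\]
This is the first monotonicity. Since $\PP\le1$, \eqref{vol} also gives $-q\frac d{dt}|\Omega_t|\ge|\Omega_t|/(1-t)$, which is the second. Both extend to $t=0$ by right continuity.

The Lipschitz bound in Lemma \ref{point} gives $\W_\rho\subset\Omega_t$ and $\Omega_t+\W_{1-\rho}\subset\Omega$. The first inclusion is the lower bound in \eqref{strict}. For the upper one, expand $|\Omega_t+\W_{1-\rho}|$ in mixed volumes, which are nonnegative \cite[Section 5.1]{sch}. Since $|\Omega_t|\le\rho\,\sigma(\Gamma_t)$ by \eqref{vol}, we get
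\[
|\Omega|\ge|\Omega_t|+(1-\rho)\sigma(\Gamma_t)+(1-\rho)^N|\W|\ge\frac{|\Omega_t|}\rho+(1-\rho)^N|\W| .
\]

Now let $F$ be arbitrary. Choose regular norms with $F_j/F\to1$ uniformly, and let $J_j$ and $u_j$ be the corresponding energies and torsion functions in $\Omega$. By \eqref{grad} the $u_j$ are uniformly Lipschitz. A subsequence converges uniformly, and weakly in $W_0^{1,p}(\Omega)$, to some $u$. For every $\varphi\in W_0^{1,p}(\Omega)$,
\[
J(u)\le\liminf_jJ(u_j)=\liminf_jJ_j(u_j)\le\lim_jJ_j(\varphi)=J(\varphi),
\]
so $u=u_\Omega$. Thus $u_\Omega^\alpha$ is concave, $\max u_j\to M(\Omega)$, and $qM(\Omega)\le R_F(\Omega)^q$ remains true. For $0<t<1$ the set $\{u_\Omega=tM(\Omega)\}$ is the boundary of a convex set and has measure zero. Hence
\[
|\{u_j>t\max u_j\}|\to|\{u_\Omega>tM(\Omega)\}|,
\]
and all the assertions pass to the limit.
\end{proof}

For the lower bound in \textit{iii)} we apply \eqref{old} to every superlevel set. A similar device is used in \cite{deng} with a different inequality.

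\begin{thm}\label{psi}
For any norm, any bounded convex domain and $r\ge1$, we have $\Psi_r(\Omega)\ge\gamma_N(r)(qN^{q-1})^{-r}$, with equality for Wulff shapes.
\end{thm}

\begin{proof}
Let $F$ be regular. We may assume that $R_F(\Omega)=1$ and $\W\subset\Omega$. Put
\[
M_0=\frac1{qN^{q-1}},\qquad E_\Omega(s)=\frac1{|\Omega|}\int_\Omega(u_\Omega-s)_+\,dx .
\]
For $0\le s<M_0$, the convex set $\{u_\Omega>s\}$ has torsion function $u_\Omega-s$. Its inradius is at least $(1-s/M_0)^\alpha$, because $u_\Omega\ge u_\W$. The lower bound for $\Psi$ in \eqref{old} gives
\[
E_\Omega(s)\ge-\frac q{N+q}(M_0-s)E_\Omega'(s),\qquad E_\Omega(0)\ge\frac{qM_0}{N+q}.
\]
Integrating, we find $E_\Omega(s)\ge\frac{qM_0}{N+q}(1-s/M_0)_+^{1+N/q}=E_\W(s)$ for all $s\ge0$. The case $r=1$ is $s=0$. For $r>1$, multiply by $r(r-1)s^{r-2}$ and integrate over $s>0$ to get
\[
\Psi_r(\Omega)\ge\Psi_r(\W)=M_0^r\gamma_N(r).
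\]
The approximation in the previous proof extends the inequality to all norms. Together with the comparison principle, it also extends the formula for $u_\W$, and hence the equality for Wulff shapes.
\end{proof}

It remains to exhibit the extremal sequences. Multiplying $F$ by a constant does not change $\mu_\Omega$, $\Phi_r$ or $\Psi_r$. Choosing coordinates $x=(x',x_N)$ in which $e_N$ minimizes $F$ on the Euclidean unit sphere, we may thus assume
\begin{equation}\label{dir}
F(e_N)=1,\qquad F(\xi)\ge|\xi|\quad\text{for all }\xi\in\R^N .
\end{equation}

\begin{prop}\label{opt}
Assume \eqref{dir}, and let
\[
C_L=(-L,L)^{N-1}\times(-1,1),\qquad K_L=\{x:\ 0<x_N<2(1-|x'|/L)\}.
\]
As $L\to+\infty$, we have $qM(C_L)\to1$, and
\[
\mu_{C_L}(t)\to(1-t)^\alpha,\qquad\mu_{K_L}(t)\to m(t)\qquad\text{uniformly in }[0,1].
\]
\end{prop}

\begin{proof}
Both ratios in Theorem \ref{mono} equal $1$ at $t=0$. Hence $m(t)\le\mu_\Omega(t)\le(1-t)^\alpha$ for every convex $\Omega$, and in particular $\Phi(\Omega)\le\frac q{q+1}$.

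In $W^{1,p}_0(-h,h)$, the energy $\int(\frac1p|\varphi'|^p-\varphi)\,ds$ is minimized by $(h^q-|s|^q)/q$, and its minimum is $-\frac{2h^{q+1}}{q(q+1)}$. In $C_L$, take as a competitor the function $(1-|x_N|^q)/q$, cut off linearly within distance $1$ of the lateral boundary. By \eqref{minJ},
\[
\frac{T_p(C_L)}{|C_L|}\ge\frac1{q+1}-O(1/L).
\]
On the other hand, $T_p(C_L)/|C_L|=\Phi(C_L)M(C_L)$, with $\Phi(C_L)\le\frac q{q+1}$ and $qM(C_L)\le R_F(C_L)^q\le1$. Therefore
\[
qM(C_L)\to1,\qquad\Phi(C_L)\to\frac q{q+1}=\int_0^1(1-t)^\alpha dt .
\]

For fixed $0<\lambda<1$ and $L'>0$, the cone $K_L$ contains a translate of $\lambda C_{L'}$ when $L$ is large. By comparison, $\liminf qM(K_L)\ge1$. The vertical sections of $K_L$ have half-length $h=1-|x'|/L$. Using $F(\xi)\ge|\xi_N|$ and the one-dimensional minimum on each section, we get from \eqref{minJ}
\[
\frac{T_p(K_L)}{|K_L|}\le\frac{\int_{|x'|<L}h^{q+1}dx'}{(q+1)\int_{|x'|<L}h\,dx'}
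=\frac{N(N-1)}{q+1}\int_0^1h^{q+1}(1-h)^{N-2}dh=\frac1q\int_0^1m(t)\,dt .
\]
Hence $\limsup\Phi(K_L)\le\int_0^1m\,dt$.

Since $\Phi(\Omega)=\int_0^1\mu_\Omega\,dt$, the nonnegative functions $(1-t)^\alpha-\mu_{C_L}$ and $\mu_{K_L}-m$ tend to zero in $L^1(0,1)$. The functions $\mu_\Omega$ are nonincreasing with values in $[0,1]$, and both limits decrease continuously from $1$ to $0$. The convergence is therefore uniform.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Statement \textit{i)} follows from Theorem \ref{mono} and Proposition \ref{opt}.

For \textit{ii)}, we integrate \eqref{levels} by means of the identities
\[
\Phi_r(\Omega)=\int_0^1rt^{r-1}\mu_\Omega(t)\,dt,\qquad
\int_0^1rt^{r-1}(h^q-t)_+^\alpha\,dt=\gamma_1(r)h^{qr+1}\quad(0\le h\le1),
\]
\[
N(N-1)\int_0^1h^{qr+1}(1-h)^{N-2}dh=\prod_{j=2}^N\frac j{j+qr}.
\]
This gives both bounds, and Proposition \ref{opt} gives their optimality. The upper bound is strict by \eqref{levels}. As $t\to1$ we have $m(t)=O((1-t)^{N-1+\alpha})=o((1-t)^{N\alpha})$. By \eqref{strict}, $\mu_\Omega>m$ near $t=1$, so the lower bound is strict too.

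The lower bound in \textit{iii)} is Theorem \ref{psi}. The upper one follows from \textit{ii)}, since $\Psi_r=\Phi_r\,(M/R_F^q)^r$ and $qM\le R_F^q$. It is approached by $C_L$, because $qM(C_L)\le R_F(C_L)^q\le1$ and $qM(C_L)\to1$.
\end{proof}

\begin{rem}
The last step in the proof of Proposition \ref{opt} shows that a sequence of convex domains is minimizing for $\Phi_r$ if and only if its distribution functions converge uniformly to $m$. Hence all the functionals $\Phi_r$, $r>0$, have the same minimizing sequences.
\end{rem}

\begin{example}
For $N=2$, \eqref{phi} gives $\Phi(\Omega)>\frac{2q}{(q+1)(q+2)}$, which is $\frac{2^q}{q+1}$ times the constant in \eqref{old}. If also $p=2$, the integral \eqref{m} is elementary, and for every norm and every planar convex domain
\[
\sqrt{1-t}-t\log\frac{1+\sqrt{1-t}}{\sqrt t}\ \le\ \frac{|\{u_\Omega>tM(\Omega)\}|}{|\Omega|}\ <\ \sqrt{1-t},\qquad0<t<1 .
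\]
The left-hand side has integral $\frac13$, the constant conjectured in \cite{hlp} and established in \cite{deng}. At $t=\frac12$ it says that the torsion function exceeds half of its maximum on a fraction at least $0.2664\ldots$ of the area, and this value is optimal. The concavity of $\sqrt{u_\Omega}$ alone gives $(1-\sqrt{1/2})^2=0.0857\ldots$
\end{example}

\end{document}
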